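\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Distinct Sites Visited by a Random Walk with Internal States:
a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N\'andori extended the theorems of Dvoretzky and Erd\H{o}s on the number of
visited sites to random walks with internal states. His hardest result is the
strong law of large numbers in the plane. We derive it from one first moment
estimate and one stopping time, with no higher moments of intersections. Two
moments of the steps suffice in place of four. The accompanying results on
the expectation and the variance also receive short proofs.
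\end{abstract}

\section{Introduction}

A random walk with internal states (RWwIS) is a lattice walk whose steps are
steered by a finite Markov chain. Sinai proposed the model as a way of
studying the Lorentz process, and Kr\'amli and Sz\'asz \cite{KS} proved its
local limit theorem. See \cite{N} for more background.

\begin{definition}
Given a finite set $E$, a RWwIS is a time homogeneous Markov chain
$\xi_n=(\eta_n,\varepsilon_n)$ on $\Z^d\times E$ whose transition
probabilities are invariant under translations of $\Z^d$.
\end{definition}

We take $\eta_0=0$. Under $\PP$ the law of $\varepsilon_0$ is arbitrary, and a
subscript, as in $\PP_j$ or $\PP_\mu$, specifies it. The basic assumptions are
the following.

\begin{enumerate}
\item[(i)] The chain $(\varepsilon_n)$ is irreducible and aperiodic, with
stationary law $\mu$.
\item[(ii)] For each $o\in E$, the points $x$ such that $(x,o)$ can be reached
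from $(0,o)$ generate the group $\Z^d$.
\item[(iii)] $\EE_\mu\eta_1=0$.
\item[(iv)] The steps have finite second moments, and the covariance matrix
$\sigma=\lim_n n^{-1}\EE_\mu[\eta_n\eta_n^T]$ is nonsingular.
\end{enumerate}

Every walk considered in \cite{N} satisfies them, with the same $\sigma$. In
particular (ii) follows from the trivial arithmetics assumed there: if it
failed, $\PP_o(\xi_n=(x,o))$ would vanish for all $x$ outside a proper
subgroup, contrary to the local limit theorem of \cite{KS}.

Write $R_n=\{\eta_0,\dots,\eta_n\}$ and $L_d(n)=|R_n|$, and let $E_d(n)$ and
$V_d(n)$ be the mean and the variance of $L_d(n)$. Following Dvoretzky and
Erd\H{o}s \cite{DE}, N\'andori \cite{N} found the asymptotics of $E_d(n)$ and,
for $d\ge2$, bounded $V_d(n)$ and proved that
\[
L_d(n)/E_d(n)\longrightarrow1\quad\text{almost surely.}
\]
For this last statement he assumes four moments when $d=2$. We reprove all of
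these results, and obtain the strong law under (i)--(iv) alone.

The difficulty lies in the plane. There the elementary variance bound gives
deviation probabilities of order
\[
\delta_n=\frac{\log\log n}{\log n},
\]
which just fails to be summable along geometric sequences. Several remedies
are known. The proof in \cite{N}, based on \cite{DE} and on P\`ene's work on
the Lorentz process \cite{P}, estimates joint moments of intersections among
four pieces of the path by means of a refined local limit theorem. For
independent steps one can instead sharpen the variance bound, as in Jain and
Pruitt \cite{JP}, Le Gall \cite{LG} and Le Gall and Rosen \cite{LR}. Okamura
\cite{O}, working on graphs, uses the second moment of the intersection of two
pieces. Recently Qin \cite{Q} treated a self-interacting walk through a
potential of the visited set and the Burkholder--Davis--Gundy inequality.

We observe that the elementary bound improves itself. Stop the walk when
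$L_2$ first deviates noticeably from its mean. The expected overlap of the
future path with the sites already visited is small \emph{whatever their
arrangement}. A further deviation therefore has conditional probability
$O(\delta_n)$ again, and $\delta_n^2$ is summable along geometric sequences.

The ingredients have precedents. The stopping argument is the one behind the
inequalities of Ottaviani and Hoffmann-J{\o}rgensen \cite{HJ} for independent
sums. The renewal equation and the variance inequality below go back to
\cite{DE}, and the matrix form of the former is in \cite{N}. Closest to our
argument is \cite{O}. It contains a first moment overlap bound of the same
order as our Lemma \ref{overlap}. It also squares a deviation probability at
the fixed time $n/2$, which yields an almost sure lower bound with half the
correct constant.

Section \ref{prelim} collects the tools common to several dimensions. Section
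\ref{high} treats $d\ge3$. Section \ref{two} gives the expectation, the
overlap bound and the variance for $d=2$, and Section \ref{strong} proves the
planar strong law. The case $d=1$ is in Section \ref{one}, and Section
\ref{final} contains some remarks.

\section{Preliminaries}\label{prelim}

Let $\F_n$ be the $\sigma$-field generated by $\xi_0,\dots,\xi_n$. The
positive constants $c,C$, and those implied by $O(\cdot)$, never depend on the
initial law. By (i) there is $\rho<1$ with
\begin{equation}\label{mix}
|\PP(\varepsilon_k=j)-\mu_j|\le C\rho^k .
\end{equation}

\subsection{Embedded walks}

Fix $o\in E$. Let $\tau_0<\tau_1<\cdots$ be the times $n\ge0$ at which
$\varepsilon_n=o$, and put $S_k=\eta_{\tau_k}$. We write $\tau_k^o,S_k^o$ when
$o$ varies. By the strong Markov property, the increments of $(\tau_k,S_k)$
are independent copies of a pair $(\tau,X)$ and are independent of
$(\tau_0,S_0)$. Both $\tau_0$ and $\tau$ have exponential tails, and
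$\EE\tau=1/\mu_o$.

\begin{lemma}\label{embedded}
$S_0$ and $X$ have finite second moments, and finite third moments if the
steps do. Moreover $\EE X=0$ and $\EE[XX^T]=\sigma/\mu_o$.
\end{lemma}

\begin{proof}
Realize $\tau$ as the first return time to $o$ under $\PP_o$, and put
$Y_k=\eta_k-\eta_{k-1}$. Since $\{\tau\ge k\}\in\F_{k-1}$, steps with a finite
$p$-th moment give
\[
\|X\|_p\le\sum_{k\ge1}\|Y_k1_{\{\tau\ge k\}}\|_p
\le C\sum_{k\ge1}\PP_o(\tau\ge k)^{1/p}<\infty .
\]
The same argument applies to $S_0$.

By (iii) and \eqref{mix}, the series $\chi(j)=\sum_{k\ge1}\EE_jY_k$ converges,
and $M_n=\eta_n+\chi(\varepsilon_n)$ is a martingale. Let $v_j$ be the
covariance matrix of $M_1-M_0$ under $\PP_j$. As $\chi$ is bounded,
$\sigma=\sum_j\mu_jv_j$. Under $\PP_o$ we have $X=M_\tau-M_0$, and the
expected number of times $0\le k<\tau$ with $\varepsilon_k=j$ is
$\mu_j/\mu_o$. Optional stopping in $L^2$ gives $\EE X=0$ and
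$\EE[XX^T]=\sum_j(\mu_j/\mu_o)v_j$.
\end{proof}

Thus $X$ is centered, has a finite nonsingular covariance matrix, and by (ii)
its support generates $\Z^d$. We use two textbook facts about sums of
independent copies of such a variable \cite[\S7, P5 and P6]{S}:
\begin{align}
1-\EE\cos\langle\theta,X\rangle&\ge c|\theta|^2
&&(\theta\in[-\pi,\pi]^d),\label{cos}\\
\sup_x\PP(S_k=x)&\le Ck^{-d/2}&&(k\ge1).\label{conc}
\end{align}

\subsection{Last visits}

Define
\[
q_j(m)=\PP_j(\eta_k\ne0\text{ for }1\le k\le m),\qquad
\gamma(m)=\sum_j\mu_jq_j(m).
\]
These sequences are nonincreasing and equal $1$ at $m=0$. Put
\[
\ell(n)=\sum_{m=0}^n\gamma(m),\qquad D(n)=L_d(n)-\ell(n).
\]
Count each site of $R_n$ at the last time $k\le n$ at which it is visited. The
Markov property gives, for every $A\subset\Z^d$,
\begin{equation}\label{last}
\EE|R_n\cap A|
=\sum_{k=0}^n\sum_j\PP(\eta_k\in A,\ \varepsilon_k=j)\,q_j(n-k).
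\end{equation}
The choice $A=\Z^d$ and \eqref{mix} show that
\begin{equation}\label{mean}
\EE_\mu L_d(n)=\ell(n),\qquad |E_d(n)-\ell(n)|\le C .
\end{equation}
So the initial law changes the mean by a bounded amount only. The variance is
controlled by
\[
\Delta(n)=\max_{k,m\ge0,\ k+m\le n}\bigl(\ell(k)+\ell(m)-\ell(k+m)\bigr).
\]
Both $\ell$ and $\Delta$ are nondecreasing and at least $1$.

\begin{lemma}\label{var}
$V_d(n)\le\EE D(n)^2\le C\ell(n)\Delta(n)$.
\end{lemma}

\begin{proof}
Let $I_k$ be the indicator that $\eta_k$ is a new site, with $I_0=1$. The sum
$I_k+\dots+I_n$ is at most $|\{\eta_k,\dots,\eta_n\}|$. Conditioning on $\F_k$
and using \eqref{mean}, we get
\[
\EE L_d(n)^2\le2\sum_{k=0}^n\EE[I_k(I_k+\dots+I_n)]
\le2\sum_{k=0}^n(\EE I_k)\bigl(\ell(n-k)+C\bigr).
\]
In the other direction,
\[
E_d(n)^2\ge2\sum_{k=0}^n(\EE I_k)\bigl(E_d(n)-E_d(k)\bigr)
\ge2\sum_{k=0}^n(\EE I_k)\bigl(\ell(n)-\ell(k)-C\bigr).
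\]
Subtraction gives $V_d(n)\le2E_d(n)(\Delta(n)+C)$. Finally,
$0\le\EE D(n)^2-V_d(n)\le C$ by \eqref{mean}.
\end{proof}

\begin{lemma}\label{subseq}
Suppose that $\ell(n)\to\infty$ and that, for each fixed $\alpha>0$,
$\PP(|D(n)|>\alpha\ell(n))=O((\log n)^{-3/2})$. Then $L_d(n)/E_d(n)\to1$
almost surely.
\end{lemma}

\begin{proof}
Fix $r>1$ and let $n_i=\lfloor r^i\rfloor$. By the Borel--Cantelli lemma,
$L_d(n_i)/\ell(n_i)\to1$ almost surely. Since $\ell(n)/(n+1)$ is
nonincreasing, $\limsup_i\ell(n_{i+1})/\ell(n_i)\le r$. As $L_d$ and $\ell$
are nondecreasing, all limit points of $L_d(n)/\ell(n)$ lie in $[1/r,r]$. Let
$r\downarrow1$ along a sequence and use \eqref{mean}.
\end{proof}

\subsection{The renewal equation}

For a bounded sequence $f$ and $0<s<1$, let
$\widehat f(s)=s\sum_{m\ge0}(1-s)^mf(m)$. For $d=2$ put
$\kappa=2\pi\sqrt{\det\sigma}$.

\begin{lemma}\label{abel}
As $s\downarrow0$, we have $\widehat\gamma(s)\sim\sqrt{2\sigma s}$ if $d=1$,
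and $\widehat\gamma(s)\sim\kappa/\log(1/s)$ if $d=2$. If $d=2$ and the steps
have finite third moments, then
\[
\widehat\gamma(s)=\frac{\kappa}{\log(1/s)}
+O\Bigl(\frac1{\log^2(1/s)}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $z=1-s$ and $G_o(s)=\sum_nz^n\PP(\xi_n=(0,o))$. For $A=\{0\}$ the left
side of \eqref{last} is $1$. Multiplying by $sz^n$ and summing over $n$ gives
\begin{equation}\label{renewal}
\sum_oG_o(s)\,\widehat q_o(s)=1 .
\end{equation}
By Fourier inversion and summation of a geometric series,
\[
G_o(s)=\sum_{k\ge0}\EE[z^{\tau_k};S_k=0]
=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac ab\,d\theta,
\]
where $a=\EE[z^{\tau_0}e^{i\langle\theta,S_0\rangle}]$ and
$b=1-\EE[z^\tau e^{i\langle\theta,X\rangle}]$.

Put $w=s+\theta^T\sigma\theta/2$. For $0\le u\le1$ we have
$1-u\cos t\ge\max\{1-u,(1-\cos t)/2\}$. Taking $u=z^\tau\le1-s$ and using
\eqref{cos}, we obtain $|b|\ge cw$. Next, $a=1+O(\sqrt w)$, and
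\[
b=\EE[1-e^{i\langle\theta,X\rangle}]+\EE[1-z^\tau]
+\EE[(1-z^\tau)(e^{i\langle\theta,X\rangle}-1)].
\]
By Lemma \ref{embedded} the first term is
$\theta^T\sigma\theta/(2\mu_o)+o(|\theta|^2)$, with error $O(|\theta|^3)$ under
third moments. The second is $s/\mu_o+O(s^2)$, and the third is
$O(s|\theta|)$. Hence $a/b=(\mu_o+h)/w$, where $h$ is bounded and tends to $0$
as $w\to0$. Under third moments, $h=O(\sqrt w)$.

Direct integration gives
\[
J(s):=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\theta}{w}=
\begin{cases}
(2\sigma s)^{-1/2}+O(1),&d=1,\\
\kappa^{-1}\log(1/s)+O(1),&d=2.
\end{cases}
\]
This diverges as $s\downarrow0$, while the integral outside any fixed
neighborhood of $0$ stays bounded. Therefore $G_o(s)\sim\mu_oJ(s)$. For $d=2$
under third moments we even have $G_o(s)=\mu_oJ(s)+O(1)$, because
$|h|/w\le C/|\theta|$ is integrable. Since $\widehat q_o\ge0$, equation
\eqref{renewal} now yields $J\widehat\gamma=1+o(1)$ in general, and
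$J\widehat\gamma=1+O(1/J)$ in the latter case.
\end{proof}

\section{Visited sites in high dimensions}\label{high}

For $d\ge3$ late returns are rare, and all the assertions follow from this.
Let $q_j(\infty)=\lim_mq_j(m)$ and
$\gamma_d=\lim_m\gamma(m)=\PP_\mu(\eta_k\neq0\text{ for all }k\ge1)$.

\begin{theorem}\label{highmean}
For $d\ge3$ we have $\gamma_d>0$, and for every initial law
\begin{align*}
E_3(n)&=n\gamma_3+O(\sqrt n),\\
E_4(n)&=n\gamma_4+O(\log n),\\
E_d(n)&=n\gamma_d+\beta_d+O(n^{2-d/2})\qquad(d\ge5),
\end{align*}
where the constant $\beta_d$ may depend on the initial law.
\end{theorem}

\begin{proof}
There are $u>0$ and $B>1$ such that $\EE e^{u\tau^o_K}\le B^{K+1}$ for all $o$
and $K$. So for $K=\lfloor cm\rfloor$ with $c$ small, $\PP(\tau_K^o>m)$ decays
exponentially in $m$. By \eqref{conc},
\[
\PP(\eta_t=0\text{ for some }t>m)
\le\sum_o\Bigl(\PP(\tau^o_K>m)+\sum_{k>K}\PP(S^o_k=0)\Bigr)
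\le Cm^{1-d/2}.
\]
Thus $0\le q_j(m)-q_j(\infty)\le Cm^{1-d/2}$. If $\gamma_d$ were $0$, every
$q_j(\infty)$ would vanish and the walk would return to $0$ infinitely often,
contradicting the displayed bound.

Summing $\gamma(m)=\gamma_d+O(m^{1-d/2})$ proves the three expansions for
$\ell(n)$. By \eqref{mean} this settles $d=3,4$. For $d\ge5$, put
$b_{k,j}=\PP(\varepsilon_k=j)-\mu_j$. Using \eqref{last} and \eqref{mix}, and
splitting the sum at $k=n/2$, we get
\[
E_d(n)-\ell(n)=\sum_{k=0}^n\sum_jb_{k,j}q_j(n-k)
=\sum_{k=0}^\infty\sum_jb_{k,j}q_j(\infty)+O(n^{1-d/2}).
\]
The last series is a constant, which we absorb into $\beta_d$.
\end{proof}

\begin{theorem}
Uniformly in the initial law, $V_3(n)=O(n^{3/2})$, $V_4(n)=O(n\log n)$, and
$V_d(n)=O(n)$ for $d\ge5$. For every $d\ge3$, $L_d(n)/E_d(n)\to1$ almost
surely, and hence in probability.
\end{theorem}

\begin{proof}
Since $\gamma(\cdot)\ge\gamma_d$, for $k+m\le n$ we have
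\[
\ell(k)+\ell(m)-\ell(k+m)\le\ell(k)-k\gamma_d\le\ell(n)-n\gamma_d .
\]
By Theorem \ref{highmean}, $\Delta(n)$ is therefore $O(\sqrt n)$, $O(\log n)$
and $O(1)$ in the three cases. Lemma \ref{var} gives the variance bounds. With
Chebyshev's inequality it also gives
$\PP(|D(n)|>\alpha\ell(n))\le C\alpha^{-2}n^{-1/2}$, so Lemma \ref{subseq}
applies.
\end{proof}

These variance bounds imply the bound $O(n^{1+2/d})$ of \cite{N}.

\section{Visited sites in two dimensions}\label{two}

In this section and the next, $d=2$. We first read off the expectation from
Lemma \ref{abel}. We then bound the overlap of the path with an arbitrary set,
which gives the variance here and the strong law in Section \ref{strong}.

\begin{theorem}\label{twomean}
We have $\gamma(n)\sim\kappa/\log n$ and, for every initial law,
$E_2(n)\sim\ell(n)\sim\kappa n/\log n$. If the steps have finite third
moments, then
\[
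E_2(n)=\frac{2\pi\sqrt{\det\sigma}\;n}{\log n}
+O\Bigl(\frac{n\log\log n}{\log^2n}\Bigr).
\]
\end{theorem}

\begin{proof}
Since $\gamma$ is nonincreasing with values in $[0,1]$,
\[
\widehat\gamma(s)-sn\le\gamma(n)\le\widehat\gamma(s)+e^{-sn}
\qquad(0<s<1).
\]
Take $s=1/(n\log^2n)$ on the left and $s=(\log n)/n$ on the right. In both
cases $\log(1/s)=\log n+O(\log\log n)$. Lemma \ref{abel} gives
$\gamma(n)\sim\kappa/\log n$, with error $O(\log\log n/\log^2n)$ under third
moments. Now sum over $n$ and use \eqref{mean}.
\end{proof}

\begin{lemma}\label{overlap}
For all large $n$, every initial law and every finite $A\subset\Z^2$,
\[
\EE|R_n\cap A|\le C\delta_n\bigl(|A|+\ell(n)\bigr).
\]
\end{lemma}

\begin{proof}
Let $m=\lceil n/\log^2n\rceil$. Every time $t\le n$ equals $\tau^o_k$ for some
$o$ and some $k\le n$. So, by \eqref{conc},
\begin{align*}
\sum_{t=0}^n\PP(\eta_t\in A)\le\sum_o\sum_{k=0}^n\PP(S^o_k\in A)
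&\le C\Bigl(m+|A|\sum_{k=m}^n\frac1k\Bigr)\\
&\le C(m+|A|\log\log n).
\end{align*}
In \eqref{last}, the last $m$ values of $k$ contribute at most $m$. For the
others, $q_j(n-k)\le\gamma(m)/\mu_j\le C/\log n$ by Theorem \ref{twomean}.
Hence $\EE|R_n\cap A|\le C(m+\delta_n|A|)$. The same theorem gives
$m\le C\delta_n\ell(n)$.
\end{proof}

\begin{theorem}\label{twovar}
Under (i)--(iv), uniformly in the initial law,
\[
V_2(n)=O\Bigl(\frac{n^2\log\log n}{\log^3n}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $k+m\le n$. By inclusion--exclusion and stationarity,
\[
\ell(k)+\ell(m)-\ell(k+m)=\EE_\mu|R_k\cap\{\eta_k,\dots,\eta_{k+m}\}|\ge0 .
\]
Condition on $\F_k$ and apply Lemma \ref{overlap} with $A=R_k-\eta_k$. Since
$\EE_\mu|R_k|\le\ell(n)$, this gives
\begin{equation}\label{defect}
\Delta(n)\le C\delta_n\ell(n)
\end{equation}
for large $n$. By Lemma \ref{var}, $V_2(n)\le C\delta_n\ell(n)^2$.
\end{proof}

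\section{Strong law in the plane}\label{strong}

We now show that a deviation has conditional probability $O(\delta_n)$ after
any past with not too many visited sites, and then use this fact twice.

\begin{theorem}\label{main}
For every RWwIS in $d=2$ satisfying (i)--(iv), and every initial law,
\[
\PP\Bigl(\lim_{n\to\infty}\frac{L_2(n)}{E_2(n)}=1\Bigr)=1 .
\]
In particular, the weak law holds as well.
\end{theorem}

\begin{proof}
Fix $0<\alpha<1$ and put $a=\alpha\ell(n)$. By \eqref{defect}, for large $n$
we have $1\le\Delta(n)\le a/3$.

For $0\le k\le n$ write $R'=\{\eta_k,\dots,\eta_n\}$. Since $R_n=R_k\cup R'$,
\[
D(n)-D(k)=\bigl(|R'|-\ell(n-k)\bigr)-|R'\cap R_k|
+\bigl(\ell(k)+\ell(n-k)-\ell(n)\bigr).
\]
Given $\F_k$, the set $R'-\eta_k$ has the law of $R_{n-k}$ under
$\PP_{\varepsilon_k}$. We bound the three terms on the event
$\{|R_k|\le4\ell(n)\}$.
\begin{itemize}
\item The first has conditional second moment at most $C\delta_n\ell(n)^2$, by
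Lemma \ref{var} and \eqref{defect}.
\item The overlap $|R'\cap R_k|$ has conditional mean at most
$C\delta_n\ell(n)$, by Lemma \ref{overlap} with $A=R_k-\eta_k$.
\item The third lies between $0$ and $\Delta(n)\le a/3$.
\end{itemize}
The inequalities of Chebyshev and Markov therefore give, with
$p=C\alpha^{-2}\delta_n$,
\begin{equation}\label{restart}
\PP\bigl(|D(n)-D(k)|>a\bigm|\F_k\bigr)\le p
\qquad\text{on }\{|R_k|\le4\ell(n)\}.
\end{equation}
We may assume $p\le1/2$. As $D(0)=0$, the case $k=0$ reads
$\PP(|D(n)|>a)\le p$.

Let $T$ be the first time $k$ with $|D(k)|>2a$. The increments of $D$ lie in
$[-1,1]$, so on $\{T\le n\}$ we have
\[
2a<|D(T)|\le3a,\qquad |R_T|\le\ell(n)+3a\le4\ell(n).
\]
Hence \eqref{restart} applies on each of the events $\{T=k\}$, $k\le n$.

If $T\le n$ and $|D(n)-D(T)|\le a$, then $|D(n)|>a$. Thus
\[
(1-p)\,\PP(T\le n)\le\PP(|D(n)|>a)\le p,
\]
and $\PP(T\le n)\le2p$. If $|D(n)|>4a$, then $T\le n$ and $|D(n)-D(T)|>a$.
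Thus
\[
\PP\bigl(|D(n)|>4\alpha\ell(n)\bigr)\le p\,\PP(T\le n)\le2p^2
\le\frac C{\alpha^4}\Bigl(\frac{\log\log n}{\log n}\Bigr)^2 .
\]
Since $\alpha$ is arbitrary, Lemma \ref{subseq} completes the proof.
\end{proof}

\section{Visited sites in one dimension}\label{one}

As in \cite{N}, we use Karamata's Tauberian theorem
\cite[XIII.5, Theorem 5]{F}. It states that if $f\ge0$ is monotone and
$\sum_mf(m)z^m\sim K(1-z)^{-r}$ as $z\uparrow1$, with $K,r>0$, then
$f(n)\sim Kn^{r-1}/\Gamma(r)$.

\begin{theorem}
For $d=1$ we have $\gamma(n)\sim\sqrt{2\sigma/(\pi n)}$ and, for every initial
law, $E_1(n)\sim\sqrt{8\sigma n/\pi}$.
\end{theorem}

\begin{proof}
By Lemma \ref{abel}, $\sum_m\gamma(m)z^m\sim\sqrt{2\sigma}\,(1-z)^{-1/2}$. The
Tauberian theorem gives the first assertion. Summation and \eqref{mean} give
the second.
\end{proof}

\section{Final remarks}\label{final}

\begin{enumerate}
\item Third moments enter only in the error term of Theorem \ref{twomean}. In
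\cite{N}, Theorem \ref{twovar} is proved under three moments and Theorem
\ref{main} under four. For independent steps, the strong law without extra
moments is classical \cite{JP}.

\item The proof of Theorem \ref{main} does not use the value of $\kappa$. Its
only inputs specific to the plane are \eqref{conc} and the bounds
$c/\log n\le\gamma(n)\le C/\log n$.

\item The paper \cite{N} also develops refined local limit theorems, the
reversed walk and a first return estimate as tools. They are neither used nor
reproved here.
\end{enumerate}

\end{document}
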